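\documentclass[pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Entanglement threshold and Bell nonlocality of a
strongly-driven micromaser}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the atoms leaving a strongly-driven micromaser are
entangled. We solve for the joint state of the field and all atoms,
allowing for cavity detuning, arbitrary arrival times, overlapping
transits, and thermal damping during the transits. For any number of
atoms, one matrix inequality is necessary and sufficient for the beam
to remain separable at all coupling strengths. It always holds on
resonance, so the atomic correlations of the original model have a
classical explanation. For a detuned cavity and regular pumping, it
gives an exact critical temperature, which we obtain in closed form
for short transits. For poissonian pumping there is no critical
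temperature: any nonzero detuning entangles the beam and, for short
transits, leads to the violation of a Bell inequality, whatever the
temperature, damping, coupling, and pump rate. The unconditioned
cavity field is classical in all these regimes.
\end{abstract}

\maketitle

\section{Introduction}

In a micromaser~\cite{Meschede,Filipowicz}, a beam of two-level atoms
both pumps a cavity mode and carries away the information by which the
mode is observed. The correlations of the outgoing atoms are therefore
its principal observables, and their nonlocal properties have been
studied for the usual Jaynes-Cummings coupling~\cite{Majumdar}. An
intense classical drive turns this coupling into a displacement of the
field controlled by the atom~\cite{SAW}. Lougovski
\emph{et al.}~\cite{SDM} based their strongly-driven micromaser (SDM)
on this interaction, and solved its master equation for a resonant
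cavity, poissonian pumping, and short, undamped, one-atom transits.
They found a classical steady-state field together with pronounced
two-atom correlations, which they interpreted as nonclassical.

Several related models have since been solved. These include a
strongly-driven one-atom laser~\cite{laser}, many driven atoms coupled
equally and resonantly to a damped mode~\cite{Bina}, and the field of
a leaky cavity displaced by a regular atomic beam~\cite{NVZ}.
Sequential Ramsey measurements on an oscillator have the same
structure and can violate a Leggett-Garg inequality~\cite{Asadian}.
None of these works decides whether the beam leaving an SDM is
entangled.

The question belongs to the theory of qubits dephased by a common
Gaussian environment~\cite{FV,Viola}. It is known that a sufficiently
noisy interaction can be imitated by local measurements and
feedforward~\cite{KTM,DT,LMC}, which are local operations with
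classical communication (LOCC). For two qubits under Markovian
dephasing, the boundary of separable dynamics was recently
located~\cite{WPP}, and the absence of entanglement was shown to be
equivalent to an LOCC implementation~\cite{LP}. For many qubits, Seif,
Wang, and Clerk~\cite{Seif} gave a sufficient condition for
entanglement generation. It involves exponentially many bipartitions,
and they asked whether a more efficient test exists.

In this paper we extend the solution of Ref.~\cite{SDM} to the joint
state of the field and the whole beam, lifting the restrictions listed
above. We then derive a necessary and sufficient criterion for
entanglement generation among $n$ atoms, a linear matrix inequality in
$2n$ unknowns, and we decide it for infinite beams. The resonant SDM
turns out never to entangle its atoms. A detuned and regularly pumped
SDM can do so exactly below a critical temperature, given for short
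transits by Eq.~(\ref{nuc}). A detuned SDM with poissonian pumping
does so at every temperature, and for short transits its beam is Bell
nonlocal.

Section~\ref{sec2} defines the model. In Sec.~\ref{sec3} we solve the
master equation and obtain the field statistics and the atomic
correlations. Section~\ref{sec4} contains the criterion and its
consequences, and Sec.~\ref{sec5} summarizes the results and their
limits.

\section{Hamiltonian and pumping schemes}\label{sec2}

Let the drive be resonant with the atoms, and let the cavity be
detuned from it by $\delta$. When the Rabi frequency of the drive
dominates all other rates, the effective Hamiltonian is~\cite{SAW}
\begin{equation}\label{H}
H(t)=\hbar\delta\,a^\dagger a
+\hbar\sum_j f_j(t)\,\sigma_x^j\,(a+a^\dagger)\,.
\end{equation}
The rotation of each atom by the drive has been removed by an
interaction picture; being local, it has no bearing on entanglement.
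As in Ref.~\cite{SDM}, we take the effective Hamiltonian as the
definition of the model and neglect atomic decay. Our conventions are
$\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$ and
$|\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2$, so that for $s=\pm1$
\begin{equation}\label{pauli}
\sigma_x|s\rangle=s|s\rangle,\quad
\sigma_y|s\rangle=-is|{-s}\rangle,\quad
\sigma_z|s\rangle=|{-s}\rangle .
\end{equation}

The real function $f_j(t)$ is the coupling of atom $j$ and vanishes
outside its transit. It may describe any velocity and mode profile,
and different transits may overlap. For identical atoms arriving at
times $t_j$ we have $f_j(t)=f(t-t_j)$, where $f$ vanishes outside
$[0,\tau]$ and $\int f\,dt=g\tau/2\equiv|\xi|$. We measure the
coupling strength by
\begin{equation}
\epsilon=(g\tau)^2=4|\xi|^2>0\,.
\end{equation}
Changing $\epsilon$ means rescaling all $f_j$ by a common factor.

We shall consider two beams of identical atoms, injected in the state
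$|e\rangle$. In regular pumping, $t_j=jT$. In poissonian pumping, the
$t_j$ form a Poisson process of rate $r$. By \emph{short transits} we
mean the limit $\tau\to0$ at fixed $\epsilon$. The model of
Ref.~\cite{SDM} is the case of poissonian pumping, short transits,
and $\delta=0$.

\section{Master equation and analytical results}\label{sec3}

\subsection{Joint state of atoms and field}\label{sec3a}

The cavity is coupled at all times to a bath with mean photon number
$\bar n$ and decay rate $\gamma>0$,
\begin{align}\label{ME}
\dot\rho={}&-\frac{i}{\hbar}[H,\rho]
+\gamma(\bar n+1)\bigl(a\rho a^\dagger
-\tfrac12\{a^\dagger a,\rho\}\bigr)\nonumber\\
&+\gamma\bar n\bigl(a^\dagger\rho a
-\tfrac12\{aa^\dagger,\rho\}\bigr)\,.
\end{align}
We abbreviate
\begin{equation}
\nu=2\bar n+1\,,\qquad \lambda=\gamma/2-i\delta\,.
\end{equation}
Consider $n$ atoms, with $\sigma_x$ eigenstates $|s\rangle$ labeled by
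$s\in\{\pm1\}^n$. To each pair $s,s'$ we associate the vectors
\begin{equation}
u=(s-s')/2\,,\qquad v=(s+s')/2\,,
\end{equation}
which satisfy $u_jv_j=0$, and the characteristic function
$\chi_{ss'}(\beta,t)=\mathrm{Tr}_F[\langle s|\rho|s'\rangle D(\beta)]$,
where $D(\beta)=\exp(\beta a^\dagger-\beta^*a)$.

Since every $\sigma_x^j$ is conserved, these functions evolve
independently. With the identities $[a,D]=\beta D$,
$[a^\dagger,D]=\beta^*D$, $\{a^\dagger,D\}=2\partial_\beta D$, and
$\{a,D\}=-2\partial_{\beta^*}D$, Eq.~(\ref{ME}) becomes
\begin{multline}\label{pde}
\bigl[\partial_t+(\lambda\beta+2iU)\partial_\beta
+(\lambda^*\beta^*-2iU)\partial_{\beta^*}\bigr]\chi_{ss'}\\
=\Bigl(2iV\,\mathrm{Re}\,\beta
-\frac{\gamma\nu}{2}|\beta|^2\Bigr)\chi_{ss'}\,,
\end{multline}
where $U(t)=\sum_ju_jf_j(t)$ and $V(t)=\sum_jv_jf_j(t)$. The
characteristic curve that reaches $\beta$ at time $t$ is
\begin{equation}\label{curve}
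\tilde\beta(t')=\beta e^{-\lambda(t-t')}
-2i\int_{t'}^{t}U(t'')e^{-\lambda(t''-t')}dt''.
\end{equation}
Suppose that at time $t_0$ the atoms are in an arbitrary state
$\rho^{\rm in}$, uncorrelated with a field of characteristic function
$\chi_0$. Integration along the curve gives
\begin{multline}\label{solution}
\chi_{ss'}(\beta,t)=\rho^{\rm in}_{ss'}\,
\chi_0\bigl(\tilde\beta(t_0)\bigr)\\
\times\exp\int_{t_0}^t\Bigl(2iV\,\mathrm{Re}\,\tilde\beta
-\frac{\gamma\nu}{2}|\tilde\beta|^2\Bigr)dt'.
\end{multline}
This is the complete solution of Eq.~(\ref{ME}).

Because $\tilde\beta(t_0)\to0$ as $t_0\to-\infty$, the steady state
does not depend on $\chi_0$. From now on the cavity is taken to be
thermal before the first atom arrives,
$\chi_0(\beta)=e^{-\nu|\beta|^2/2}$. For $t'<t_0$ we have
$|\tilde\beta(t')|^2=|\tilde\beta(t_0)|^2e^{\gamma(t'-t_0)}$, so the
factor $\chi_0$ simply extends the integral in Eq.~(\ref{solution}) to
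$-\infty$.

\subsection{Field statistics}\label{sec3b}

Tracing over the atoms selects $u=0$. Equation~(\ref{solution}) then
describes a mixture, with weights $\rho^{\rm in}_{ss}$, of thermal
states displaced by
\begin{equation}
\alpha_s(t)=-i\sum_js_j\int_{-\infty}^t
f_j(t')e^{-\lambda^*(t-t')}dt'.
\end{equation}
The field is therefore a mixture of coherent states at all times, for
every detuning and pumping scheme.

For poissonian pumping we average with Campbell's formula~\cite{Last},
$\mathrm{E}\prod_jw(t_j)=\exp\{-r\int[1-w(t)]dt\}$, valid for
$|w|\le1$ and $1-w$ integrable. The result is
\begin{equation}\label{field}
\ln\chi^{\rm(ss)}(\beta)=-\frac{\nu}{2}|\beta|^2
-2r\int\sin^2\bigl(\mathrm{Re}[\beta h(t)]\bigr)dt\,,
\end{equation}
with $h(t)=\int_{-\infty}^0f(t'-t)e^{\lambda t'}dt'$. For short
transits and $\delta=0$, the last term equals
$-4N_{ex}\int_0^{\mathrm{Re}\,\beta}\sin^2(|\xi|z)\,dz/z$, where
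$N_{ex}=r/\gamma$. This is the steady state of Ref.~\cite{SDM}.

\subsection{Atomic correlations}\label{sec3c}

The state of the atoms after their transits follows by setting
$\beta=0$. We insert Eq.~(\ref{curve}) into Eq.~(\ref{solution}) and
use
\begin{multline}
\gamma\int_{-\infty}^{\min(t,t')}
e^{-\lambda(t-t'')-\lambda^*(t'-t'')}dt''\\
=e^{-\gamma|t-t'|/2+i\delta(t-t')}\,.
\end{multline}
This yields
\begin{equation}\label{channel}
\rho^{\rm out}_{ss'}=\rho^{\rm in}_{ss'}
\exp\bigl(-\tfrac12u^TNu+iu^TRv\bigr)\,,
\end{equation}
with the noise and response matrices
\begin{align}\label{NR}
N_{jk}&=4\nu\iint f_j(t)f_k(t')\,
\mathrm{Re}\,e^{-\lambda|t-t'|}\,dt\,dt',\nonumber\\
R_{jk}&=4\iint_{t>t'}f_j(t)f_k(t')\,
\mathrm{Im}\,e^{-\lambda(t-t')}\,dt\,dt'.
\end{align}
Equation~(\ref{channel}) has the familiar form of a Gaussian influence
functional~\cite{FV,Viola}. Both matrices are proportional to
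$\epsilon$, and only $N$ depends on the temperature. For identical
atoms, $N_{jk}=N(t_j-t_k)$ and $R_{jk}=R(t_j-t_k)$, where the
functions $N(t)$ and $R(t)$ are continuous and decay exponentially.
For short transits,
\begin{align}\label{short}
N(t)&=\epsilon\nu\,e^{-\gamma|t|/2}\cos\delta t\,,\nonumber\\
R(t)&=\epsilon\,e^{-\gamma t/2}\sin\delta t\quad(t>0)\,,
\end{align}
and $R(t)=0$ for $t\le0$.

Excited atoms have $\rho^{\rm in}_{ss'}=2^{-n}$. By
Eq.~(\ref{pauli}), any Pauli correlation is then an average of the
exponential in Eq.~(\ref{channel}) over independent signs. An atom
carrying $\sigma_z$ or $\sigma_y$ has $u_j=\pm1$ and weight $1$ or
$-iu_j$, respectively. An atom carrying the identity or $\sigma_x$ has
$v_j=\pm1$ and weight $1$ or $v_j$. For $j\ne k$ we find
$\langle\sigma_x^j\sigma_x^k\rangle=0$ and
\begin{align}\label{moments}
\langle\sigma_z^j\rangle&=e^{-N_{jj}/2}\prod_{l\ne j}\cos R_{jl}\,,
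\nonumber\\
\langle\sigma_y^j\sigma_x^k\rangle&=e^{-N_{jj}/2}\sin R_{jk}
\prod_{l\ne j,k}\cos R_{jl}\,,\\
\langle\sigma_y^j\sigma_y^k\rangle&=\tfrac12e^{-(N_{jj}+N_{kk})/2}
\bigl(e^{N_{jk}}\Pi_--e^{-N_{jk}}\Pi_+\bigr),\nonumber
\end{align}
where $\Pi_\pm=\prod_{l\ne j,k}\cos(R_{jl}\pm R_{kl})$.

In a poissonian beam we are interested in atoms recorded at given
times $t_1,\dots,t_n$. The remaining atoms again form a Poisson
process of rate $r$~\cite{Last}, and one arriving at time $t$
contributes the factor $\cos\sum_ju_jR(t_j-t)$. The steady state of
the recorded atoms is thus Eq.~(\ref{channel}) multiplied by
\begin{equation}\label{Lambda}
\Lambda(u)=\exp\Bigl\{-r\!\int\Bigl[1-\cos\sum_ju_jR(t_j-t)\Bigr]dt
\Bigr\}.
\end{equation}
Equations~(\ref{channel}) and (\ref{Lambda}) give the detector click
correlations of every order, in every measurement basis.

\section{Classical and nonclassical regimes}\label{sec4}

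\subsection{Separability criterion}\label{sec4a}

We call a state separable if it is a mixture of products of one-atom
states, and entangled otherwise. The decisive question is whether
there are real \emph{diagonal} matrices $P$ and $B$ such that
\begin{equation}\label{criterion}
\begin{pmatrix}P&(R+B)^T\\ R+B&N-P\end{pmatrix}\ge0\,.
\end{equation}
The answer does not depend on $\epsilon$, since $P$ and $B$ can be
rescaled. We shall prove the following alternative.

\emph{If Eq.~(\ref{criterion}) has a solution, the map~(\ref{channel})
is LOCC for every $\epsilon$, and no separable input becomes
entangled. If it has none, initially excited atoms leave the cavity
entangled for all sufficiently small $\epsilon$.}

For the first part we use weak measurements and feedforward, following
the idea of Refs.~\cite{KTM,DT}. Let $P$ and $B$ be a solution.
Positivity forces column $k$ of $R+B$ to vanish whenever $P_{kk}=0$.
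Hence $K=(R+B)P^{-1/2}$, with the inverse taken on the support of $P$,
obeys $KP^{1/2}=R+B$. Moreover, the Schur complement
$\Sigma=N-P-KK^T$ is positive semidefinite. Measure each atom with the
Kraus operators
\begin{equation}
E_j(m_j)=(2\pi)^{-1/4}
\exp\bigl[-\tfrac14(m_j-P_{jj}^{1/2}\sigma_x^j)^2\bigr]\,,
\end{equation}
where $m_j$ is real. This multiplies $\rho_{ss'}$ by
\begin{equation}
(2\pi)^{-n/2}\exp\bigl(-\tfrac12|m-P^{1/2}v|^2-\tfrac12u^TPu\bigr)\,.
\end{equation}
Next draw a centered Gaussian vector $\zeta$ with covariance $\Sigma$,
put $\phi=Km+\zeta$, and rotate atom $j$ by
$\exp(i\phi_j\sigma_x^j/2)$. This multiplies $\rho_{ss'}$ by
$e^{iu^T\phi}$. After integration over $m$ and $\zeta$, the total
factor is
\begin{equation}
\exp\bigl[-\tfrac12u^T(P+KK^T+\Sigma)u+iu^T(R+B)v\bigr]\,.
\end{equation}
Since $u_jv_j=0$, the matrix $B$ drops out, and we recover
Eq.~(\ref{channel}) exactly.

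For the second part we use the moment matrix of the Bloch vectors, a
known tool for entanglement detection~\cite{Frerot}. Suppose that the
output for excited atoms is separable along a sequence $\epsilon\to0$.
For each such $\epsilon$ there are random Bloch vectors
$(x_j,y_j,z_j)$ whose averages reproduce the correlations of distinct
atoms. Expanding Eq.~(\ref{moments}), we obtain for $j\ne k$
\begin{align}
\mathrm{E}\,x_jx_k&=0\,,\qquad
\mathrm{E}\,y_jx_k=R_{jk}+O(\epsilon^2)\,,\nonumber\\
\mathrm{E}\,y_jy_k&=N_{jk}+O(\epsilon^2)\,.
\end{align}
On the diagonal, $x_j^2+y_j^2\le1-z_j^2\le2(1-z_j)$ gives
\begin{equation}\label{diag}
\mathrm{E}\,x_j^2+\mathrm{E}\,y_j^2\le N_{jj}+O(\epsilon^2)\,.
\end{equation}
The matrix of second moments of $(x_1,\dots,x_n,y_1,\dots,y_n)$ is
positive semidefinite, and all its entries are $O(\epsilon)$. We
divide it by $\epsilon$ and pass to a convergent subsequence. Define
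$P_{jj}$ and $B_{jj}$ as the limits of $\mathrm{E}\,x_j^2/\epsilon$
and $(\mathrm{E}\,x_jy_j-R_{jj})/\epsilon$. The limiting matrix then
agrees with that of Eq.~(\ref{criterion}) at $\epsilon=1$, except on
the diagonal of the lower right block. By Eq.~(\ref{diag}) those
entries can only be smaller, and raising them preserves positivity.
Hence Eq.~(\ref{criterion}) has a solution, which completes the proof.

Only the form of Eq.~(\ref{channel}) was used. The criterion thus also
covers the Markovian $n$-qubit dephasing of Ref.~\cite{Seif}, with
dissipation matrix $(c_{jk})$ and Ising couplings $(h_{jk})$. There
the time $t$ replaces $\epsilon$, with
$N_{jk}=4t\,\mathrm{Re}\,c_{jk}$ and
$R_{jk}=2t(\mathrm{Im}\,c_{jk}-h_{jk})$. One semidefinite feasibility
problem of size $2n$ decides whether such a dynamics can ever create
entanglement, and no search over bipartitions is needed.

\subsection{The cavity is resonant}\label{sec4b}

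For $\delta=0$ we have $R=0$, and $P=B=0$ solves
Eq.~(\ref{criterion}), because $N\ge0$ by its derivation. The protocol
above then needs no measurements. \emph{The resonant SDM acts on the
beam exactly as a set of rotations by classical Gaussian angles with
covariance $N$.} For every pumping statistics, transit time, coupling,
and temperature, a separable beam stays separable and obeys all Bell
inequalities.

In particular, the mean inversion is $c=e^{-N(0)/2}$, and
$\langle\sigma_z\sigma_z\rangle=c^2\cosh N(t)$ for two atoms separated
by a time $t$. Let $\varsigma=+1$ denote a click in $e$ and
$\varsigma=-1$ a click in $g$. The normalized two-click correlations
are
\begin{equation}\label{G}
G_{\varsigma\varsigma'}(t)=1+\varsigma\varsigma'\,
\frac{c^2[\cosh N(t)-1]}{(1+\varsigma c)(1+\varsigma'c)}\,.
\end{equation}
For short transits this agrees with Ref.~\cite{SDM} at $t=0$ and
$t\to\infty$, and it corrects the expressions printed there at
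intermediate delays. These correlations are strong because nearby
atoms are rotated by nearly the same random angle. The atoms do become
entangled with the field, but not with each other.

\subsection{Atoms arrive at regular intervals}\label{sec4c}

For $t_j=jT$ we introduce
$\hat N(\omega)=\sum_mN(mT)e^{im\omega}$ and, in the same way,
$\hat R(\omega)$. Equation~(\ref{criterion}) is solvable for all $n$
if and only if there are two real numbers $p$ and $b$ with
\begin{equation}\label{symbol}
\begin{pmatrix}p&\hat R(\omega)^*+b\\
\hat R(\omega)+b&\hat N(\omega)-p\end{pmatrix}\ge0
\quad\text{for all }\omega\,.
\end{equation}
Indeed, by Fourier transformation Eq.~(\ref{symbol}) says that
$P_{jj}=p$, $B_{jj}=b$ is a solution for every $n$. Conversely, all
solutions obey $0\le P_{jj}\le N(0)$ and $|R(0)+B_{jj}|\le N(0)$.
Average the restrictions of an $n$-atom solution over all windows of
$m$ consecutive atoms, and let $n\to\infty$ along a subsequence. This
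gives a constant solution for $m$ atoms, and a limit point as
$m\to\infty$ satisfies Eq.~(\ref{symbol}).

As $\hat N\ge0$ is proportional to $\nu$, Eq.~(\ref{symbol}) defines a
critical temperature for any transit profile. We now evaluate it for
short transits. Put
\begin{equation}
\kappa=\gamma T/2\,,\qquad\eta=e^{-\kappa}\,,\qquad\theta=\delta T\,.
\end{equation}
If $\sin\theta=0$, the response matrix vanishes and the beam is
separable, so we assume $\sin\theta\ne0$. Summing the geometric series
from Eq.~(\ref{short}), we find
\begin{align}
\hat N(\omega)&=\epsilon\nu\,
\frac{(1-\eta^2)(1+\eta^2-2\eta\cos\theta\cos\omega)}{|q|^2}\,,
\nonumber\\
\hat R(\omega)&=\epsilon\,\frac{\eta\sin\theta\,e^{i\omega}}{q}\,,
\end{align}
where $q=1-2\eta\cos\theta\,e^{i\omega}+\eta^2e^{2i\omega}$. Since
$\hat R$ is not constant, Eq.~(\ref{symbol}) requires $p>0$, and it is
then equivalent to
\begin{equation}\label{disc}
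p^2+|\hat R(\omega)+b|^2-p\hat N(\omega)\le0\,.
\end{equation}

After multiplication by $|q|^2$, the left side is a quadratic
polynomial in $\cos\omega$ with leading coefficient
$4\eta^2(p^2+b^2)$. By convexity, only $\omega=0$ and $\omega=\pi$
need to be checked. We label these two frequencies by $+$ and $-$,
\begin{equation}
\hat N_\pm=\frac{\epsilon\nu\sinh\kappa}{\cosh\kappa\mp\cos\theta}\,,
\quad
\hat R_\pm=\frac{\pm\epsilon\sin\theta}{2(\cosh\kappa\mp\cos\theta)}\,.
\end{equation}
In the $(p,b)$ plane, the two conditions describe discs with centers
$(\hat N_\pm/2,-\hat R_\pm)$ and radii $\hat N_\pm/2$. They touch the
line $p=0$ at different points, so any common point has $p>0$. They
intersect if and only if
\begin{equation}\label{intersect}
(\hat R_+-\hat R_-)^2\le\hat N_+\hat N_-\,.
\end{equation}
This reads $\nu\ge\nu_c$, with the critical value
\begin{equation}\label{nuc}
\nu_c=2\bar n_c+1=
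\frac{|\sin\delta T|\,\coth(\gamma T/2)}
{\sqrt{\sin^2\delta T+\sinh^2(\gamma T/2)}}\,.
\end{equation}
\emph{For $\bar n\ge\bar n_c$, the regularly pumped SDM with short
transits creates no atomic entanglement, for any coupling and any
number of atoms. For $\bar n<\bar n_c$, it does so at sufficiently
weak coupling.}

We next show that the entanglement below threshold is present in the
steady state, and we give an explicit range of couplings. We use a
variance inequality of the type of Refs.~\cite{Duan,Raymer}. Let
\begin{align}
\sigma_\varphi&=\sigma_y\cos\varphi-\sigma_x\sin\varphi\,,\nonumber\\
\sigma'_\varphi&=\sigma_y\sin\varphi+\sigma_x\cos\varphi\,,
\end{align}
so that $[\sigma_\varphi,\sigma'_\varphi]=-2i\sigma_z$. For $n$
consecutive atoms define
\begin{equation}\label{W}
W_n=\frac1n\Bigl\langle\Bigl(\sum_j\sigma_\varphi^j\Bigr)^2
+\Bigl(\sum_j(-1)^j\sigma_\varphi^{\prime j}\Bigr)^2
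-2\sum_j\sigma_z^j\Bigr\rangle .
\end{equation}
Without the signs $(-1)^j$, the uncertainty relation would give
$W_n\ge0$ for every state. These signs are removed by reversing
$\sigma'_\varphi$ on the odd atoms, which is a partial transposition
up to local rotations. Hence $W_n<0$ implies entanglement between the
even and the odd atoms.

In the steady state let $c=\langle\sigma_z^0\rangle$,
$Y_m=\langle\sigma_y^m\sigma_y^0\rangle$, and
$C_m=\langle\sigma_y^m\sigma_x^0\rangle$. They are given exactly by
Eq.~(\ref{moments}), and $C_m=0$ for $m<0$. As $n\to\infty$, $W_n$
tends to
\begin{align}\label{Winf}
W={}&2(1-c)-2\sin2\varphi\sum_{m\ {\rm odd}}C_m\nonumber\\
&+2\sum_{m\ge1}\bigl[\cos^2\varphi+(-1)^m\sin^2\varphi\bigr]Y_m\,.
\end{align}
Its first order in $\epsilon$ is
\begin{equation}
\hat N_+\cos^2\varphi+\hat N_-\sin^2\varphi
-(\hat R_+-\hat R_-)\sin2\varphi\,.
\end{equation}
The minimum over $\varphi$ equals $-\epsilon\Gamma$, where
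\begin{multline}
(\sinh^2\kappa+\sin^2\theta)\,\Gamma=-\nu\sinh\kappa\cosh\kappa\\
+\sqrt{\nu^2\sinh^2\kappa\cos^2\theta+\cosh^2\kappa\sin^2\theta}\,.
\end{multline}
We have $\Gamma>0$ precisely when Eq.~(\ref{intersect}) fails.

To bound the higher orders, put $d=\eta^2/(1-\eta^2)$ and
$L=\nu^2+2d$, and assume $\epsilon\nu\le1$. For numbers in $[-1,1]$
one has $|\prod a_l-\prod a'_l|\le\sum|a_l-a'_l|$. Together with
$|R(mT)|\le\epsilon\eta^m$, this gives, for two atoms $m\ge1$ steps
apart,
\begin{equation}
1-\frac{\Pi_-+\Pi_+}{2}\le\epsilon^2d\,,\quad
\frac{|\Pi_--\Pi_+|}{2}\le\epsilon^2d\,\eta^m .
\end{equation}
We also have $xe^{-\epsilon\nu}\le e^{-\epsilon\nu}\sinh x\le x$ for
$0\le x\le\epsilon\nu$. Applied to Eq.~(\ref{moments}), these
estimates yield
\begin{align}
2(1-c)&\le\epsilon\nu+\epsilon^2d\le N(0)+\tfrac12L\epsilon^2,
\nonumber\\
|C_m-R(mT)|&\le\tfrac12\epsilon\eta^m(\epsilon\nu+\epsilon^2d)
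\le\tfrac12L\epsilon^2\eta^m,\nonumber\\
|Y_m-N(mT)|&\le\epsilon\nu\eta^m(\epsilon\nu+\epsilon^2d)
+\epsilon^2d\,\eta^m\nonumber\\
&\le L\epsilon^2\eta^m .
\end{align}
Summation gives $W\le-\epsilon\Gamma+3L\epsilon^2/(1-\eta)$ at the
optimal $\varphi$. Below threshold, the even and the odd atoms of the
stationary beam are therefore entangled whenever
\begin{equation}\label{window}
0<\epsilon<\min\Bigl\{\frac1\nu,\frac{(1-\eta)\Gamma}{3L}\Bigr\}\,.
\end{equation}
This range has not been optimized, and the test $W<0$ can be applied
at any coupling.

According to Eq.~(\ref{nuc}), entanglement is possible at zero
temperature if and only if $|\sin\delta T|>\sinh^2(\gamma T/2)$. The
best detuning has $|\sin\delta T|=1$. With $N_{ex}=1/\gamma T$, it
gives
\begin{equation}
2\bar n_c+1=\frac{1}{\sinh[1/(2N_{ex})]}\,.
\end{equation}
For a dense beam $\bar n_c\simeq N_{ex}-\frac12$, so the tolerable
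number of thermal photons is the number of atoms per cavity lifetime.

\subsection{Atoms arrive at random}\label{sec4d}

We turn to the poissonian steady state, with an arbitrary transit
profile. Consider two atoms with $t_1=t_2=0$, and a third one, with
$t_3=t$, that is detected in $|e\rangle$. As in parity measurements
through a bus mode~\cite{Spiller}, the third atom carries information
about $\sigma_x^1+\sigma_x^2$.

We need only the matrix elements with $u_1+u_2=0$. Since $t_1=t_2$,
the variables $u_1$ and $u_2$ then drop out of Eqs.~(\ref{channel})
and (\ref{Lambda}). The remaining factor is $1$ for $u_3=0$, and
$c\exp[iu_3R(t)(v_1+v_2)]$ for $u_3=\pm1$. Here
\begin{equation}\label{c}
c=\exp\Bigl\{-\tfrac12N(0)-r\int[1-\cos R(t')]dt'\Bigr\}
\end{equation}
is the mean inversion of the beam, which is strictly positive.
Projecting the third atom on $|e\rangle$, we obtain the unnormalized
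two-atom elements
\begin{align}
\rho_{++,++}=\rho_{--,--}&=\tfrac18[1+c\cos2R(t)]\,,\nonumber\\
\rho_{+-,+-}=\rho_{-+,-+}&=\rho_{+-,-+}=\tfrac18(1+c)\,.
\end{align}
The detection probability is $[1+c\cos^2R(t)]/2$. The fidelity of the
conditional state with the maximally entangled state
$(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ is therefore
\begin{equation}\label{F}
F=\frac12\,\frac{1+c}{1+c\cos^2R(t)}\,.
\end{equation}

This exceeds the separable bound $1/2$ whenever $\sin R(t)\ne0$. Such
a delay exists for every $\delta\ne0$, because $R$ is continuous,
vanishes at infinity, and satisfies
\begin{equation}
\int R(t)\,dt=\frac{\epsilon\delta}{\delta^2+\gamma^2/4}\ne0\,.
\end{equation}
By continuity, $F>1/2$ on an open set of arrival times, and such
triples occur at a positive rate. A measurement on one atom cannot
entangle a separable state. We conclude that \emph{the stationary
poissonian beam is entangled if and only if $\delta\ne0$, for every
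temperature, damping, coupling, pump rate, and transit profile.} The
difference from regular pumping is that a random beam contains
arbitrarily close pairs of atoms.

\subsection{Bell nonlocality}\label{sec4e}

The conditional state just found has
$\langle\sigma_y^1\sigma_y^2+\sigma_z^1\sigma_z^2\rangle=2F$. With the
settings $\sigma_y,\sigma_z$ and $(\sigma_y\pm\sigma_z)/\sqrt2$, its
Clauser-Horne-Shimony-Holt parameter~\cite{CHSH} equals $2\sqrt2F$.
Three atoms thus violate local realism when $F>1/\sqrt2$. For short
transits, the inequality $1-\cos R\le R^2/2$ gives
$c\ge\exp(-\epsilon\nu/2-N_{ex}\epsilon^2/4)$. As an example, take
$\epsilon=1.4$, $\bar n=0.03$, $N_{ex}=0.05$, $\delta=50\gamma$, and
$\delta t=\pi/2$. Then $c>0.464$ and $\cos^2R(t)<0.037$, so that
$2\sqrt2F>2.03$.

With larger groups of atoms, the restrictions on the parameters
disappear. We show this for short transits, by adapting the Bell
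inequality of Refs.~\cite{Tura,Schmied} to a conditional variance, as
used for measurement-induced squeezing~\cite{Engelsen}. Each of $n$
probe atoms is measured with one of two settings, with results
$A_j,A'_j=\pm1$. Further atoms, the heralds, are measured with fixed
settings, and $M$ is any real function of their results. Put
$X_j=(A_j-A'_j)/2$ and $Z_j=(A_j+A'_j)/2$, and consider
\begin{equation}\label{Bell}
I=\sum_{j\ne l}X_jX_l-2M\sum_jX_j+M^2+\sum_j(1-Z_j)\,.
\end{equation}
When expanded, each term involves at most one setting per atom. For
predetermined results, $X_j^2=1-|Z_j|\le1-Z_j$, so that
$I\ge(\sum_jX_j-M)^2$. Every local model thus obeys
$\langle I\rangle\ge0$.

Let all probes arrive at time $0$, and no herald earlier. Since
$R(t)=0$ for $t\le0$, each probe has $\langle\sigma_z\rangle=c$, with
$c$ given by Eq.~(\ref{c}) independently of $n$. We choose the
settings $\sigma_z\cos\alpha\pm\sigma_x\sin\alpha$ with
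$\cos\alpha=c/2$. Writing $S=n^{-1/2}\sum_j\sigma_x^j$ for the probes
and $M=\sqrt n\,\tilde S\sin\alpha$, we find
\begin{equation}\label{Ivalue}
\langle I\rangle/n=
\bigl\langle(S-\tilde S)^2\bigr\rangle\sin^2\alpha-c^2/4\,.
\end{equation}
It remains to construct from the heralds an estimate $\tilde S$ of $S$
whose mean square error is below $c^2/4$.

Fix an integer $k$ and a number $\mu$ with the sign of $\delta$. Let
$2k$ heralds arrive at time $0$, and $2k$ more at the first time $w>0$
for which $\sqrt n\,R(w)=\mu$. By Eq.~(\ref{short}), $w$ exists for
large $n$ and tends to zero. In each of the two groups, half of the
atoms are measured in $\sigma_y$ and half in $\sigma_z$. From the four
mean results we form
\begin{equation}
\tilde S=(\bar y_w\bar z_0-\bar z_w\bar y_0)/\mu\,.
\end{equation}

Given the value of $S$, Eq.~(\ref{channel}) shows that the only effect
of the probes on the heralds is to rotate the second group by the
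angle $\mu S$. Apart from this rotation, the factor multiplying the
matrix elements of the heralds tends, as $w\to0$, to
\begin{equation}
\exp\Bigl\{-\tfrac12\epsilon\nu J^2-r\int[1-\cos JR(t)]dt\Bigr\}\,,
\end{equation}
where $J=\sum_ju_j$. This is the characteristic function of a Gaussian
plus an independent shot-noise variable. It describes a rotation of
all heralds by one common random angle $\phi$, independent of $S$. The
number of heralds is fixed and $S$ enters only through a unitary, so
the convergence is uniform in $S$ in trace norm.

In the limiting state, the herald results are independent for given
$\phi$ and $S$. The means of $\bar y_0,\bar z_0$ are
$\sin\phi,\cos\phi$, and those of $\bar y_w,\bar z_w$ are
$\sin(\phi+\mu S),\cos(\phi+\mu S)$. Each has variance at most $1/k$
and modulus at most $1$. Hence $\mu\tilde S$ has mean $\sin\mu S$ and
variance at most $4/k$, whatever $\phi$ is.

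The variable $S$ is a normalized sum of independent signs, so
$\langle S^2\rangle=1$ and $\langle S^6\rangle\le15$. As
$|\tilde S|\le2/|\mu|$, replacing the herald state by its limit
changes the mean square error by an amount that vanishes for
$n\to\infty$. Using $|x-\sin x|\le|x|^3/6$, we arrive at
\begin{equation}
\limsup_{n\to\infty}\bigl\langle(S-\tilde S)^2\bigr\rangle
\le\frac{15\mu^4}{36}+\frac{4}{k\mu^2}\,.
\end{equation}
We take first $\mu$ small, then $k$ large, and finally $n$ large.
Equation~(\ref{Ivalue}) then becomes negative for a finite number of
atoms.

The violation persists on an open set of arrival times, so the
required groups occur at a positive rate. They are identified by their
arrival times alone, before any setting is chosen. Together with
Sec.~\ref{sec4b}, this proves that \emph{for short transits the
stationary poissonian beam violates a Bell inequality if and only if
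$\delta\ne0$, for all $\bar n$, $\gamma$, $\epsilon$, and $r$.}

\section{Conclusions}\label{sec5}

We have solved the SDM for the joint state of the field and the beam,
and have reduced its ability to entangle any number of atoms to the
matrix inequality~(\ref{criterion}). The resonant model of
Ref.~\cite{SDM} always lies on the classical side of this criterion.
With poissonian pumping it is the only case that does, since any
detuning produces entanglement and, for short transits, Bell
nonlocality. With regular pumping the two regimes are separated by the
critical temperature of Eq.~(\ref{nuc}), below which one- and two-atom
correlations suffice to detect the entanglement. The unconditioned
field is a mixture of coherent states throughout.

These results hold for the effective strong-driving Hamiltonian
without atomic decay. Below the critical temperature we have proved
entanglement in the range~(\ref{window}), and the largest entangling
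coupling remains to be found. The groups of atoms used in the general
Bell argument become very large and very rare at high temperature, so
that result is one of principle. The witness~(\ref{W}) and the
three-atom fidelity~(\ref{F}) are the natural quantities for an
experiment.

\begin{thebibliography}{99}

\bibitem{Meschede} D. Meschede, H. Walther, and G. M\"uller,
Phys. Rev. Lett. {\bf 54}, 551 (1985).

\bibitem{Filipowicz} P. Filipowicz, J. Javanainen, and P. Meystre,
Phys. Rev. A {\bf 34}, 3077 (1986).

\bibitem{Majumdar} A. S. Majumdar and N. Nayak,
arXiv:quant-ph/0005123.

\bibitem{SAW} E. Solano, G. S. Agarwal, and H. Walther,
Phys. Rev. Lett. {\bf 90}, 027903 (2003).

\bibitem{SDM} P. Lougovski, F. Casagrande, A. Lulli, B.-G. Englert,
E. Solano, and H. Walther, Phys. Rev. A {\bf 69}, 023812 (2004);
arXiv:quant-ph/0309040. Comparisons of formulas refer to the arXiv
text.

\bibitem{laser} P. Lougovski, F. Casagrande, A. Lulli, and E. Solano,
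Phys. Rev. A {\bf 76}, 033802 (2007).

\bibitem{Bina} M. Bina, F. Casagrande, and A. Lulli,
Eur. Phys. J. D {\bf 49}, 257 (2008); arXiv:0805.0660.

\bibitem{NVZ} B. Nachtergaele, A. Vershynina, and V. A. Zagrebnov,
Ann. Henri Poincar\'e {\bf 15}, 213 (2014); arXiv:1206.6169.

\bibitem{Asadian} A. Asadian, C. Brukner, and P. Rabl,
Phys. Rev. Lett. {\bf 112}, 190402 (2014); arXiv:1309.2229.

\bibitem{FV} R. P. Feynman and F. L. Vernon,
Ann. Phys. (N.Y.) {\bf 24}, 118 (1963).

\bibitem{Viola} G. A. Paz-Silva, L. M. Norris, and L. Viola,
arXiv:1609.01792; F. Beaudoin, L. M. Norris, and L. Viola,
arXiv:1808.10327.

\bibitem{KTM} D. Kafri, J. M. Taylor, and G. J. Milburn,
New J. Phys. {\bf 16}, 065020 (2014).

\bibitem{DT} L. Di\'osi and A. Tilloy,
Open Syst. Inf. Dyn. {\bf 24}, 1740020 (2017).

\bibitem{LMC} A. Li, D. Miki, and Y. Chen, arXiv:2605.26215.

\bibitem{WPP} Y.-X. Wang, J. S. Pedernales, and M. B. Plenio,
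arXiv:2611.05044.

\bibitem{LP} I. Layton and E. Panella, arXiv:2612.39828.

\bibitem{Seif} A. Seif, Y.-X. Wang, and A. A. Clerk,
Phys. Rev. Lett. {\bf 128}, 070402 (2022); arXiv:2109.06155.

\bibitem{Last} G. Last and M. Penrose, \emph{Lectures on the Poisson
Process} (Cambridge University Press, 2017).

\bibitem{Frerot} I. Fr\'erot, F. Baccari, and A. Ac\'in,
PRX Quantum {\bf 3}, 010342 (2022).

\bibitem{Duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller,
Phys. Rev. Lett. {\bf 84}, 2722 (2000); R. Simon, \emph{ibid.}
{\bf 84}, 2726 (2000).

\bibitem{Raymer} M. G. Raymer, A. C. Funk, B. C. Sanders, and
H. de Guise, Phys. Rev. A {\bf 67}, 052104 (2003).

\bibitem{Spiller} T. P. Spiller \emph{et al.},
New J. Phys. {\bf 8}, 30 (2006).

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt,
Phys. Rev. Lett. {\bf 23}, 880 (1969).

\bibitem{Tura} J. Tura \emph{et al.}, Science {\bf 344}, 1256 (2014).

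\bibitem{Schmied} R. Schmied \emph{et al.},
Science {\bf 352}, 441 (2016).

\bibitem{Engelsen} N. J. Engelsen, R. Krishnakumar, O. Hosten, and
M. A. Kasevich, Phys. Rev. Lett. {\bf 118}, 140401 (2017).

\end{thebibliography}
\end{document}
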